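# Which algebras are bi-Frobenius?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over an algebraically closed field of characteristic zero, we determine which algebras without simple direct factors admit a bi-Frobenius structure. We also determine which algebras are direct factors of bi-Frobenius algebras, and we describe the possible comultiplications. Over every field, we classify the bi-Frobenius quantum complete intersections with no assumption on the antipode. Finally, we answer a question of Ferrer Santos and Haim: the Larson–Radford theorem fails for bi-Frobenius algebras even when the antipode is the convolution inverse of the identity.

## 1. Introduction

Algebras are finite-dimensional over a field k. Unless stated otherwise, k is algebraically closed of characteristic zero. A *character* is an algebra map to k, and ad(u) is the map x ↦ uxu⁻¹.

A *bi-Frobenius algebra* (Doi–Takeuchi [DT]) is an algebra and coalgebra A with elements φ ∈ A\* and t ∈ A such that the counit ε is a character, 1 is group-like, and the *antipode*

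S(x) = Σ φ(t₁x)t₂

is an anti-automorphism of algebras and of coalgebras. Then φ is a Frobenius form. Finite-dimensional Hopf algebras are examples, and a main problem of the theory is to find the others.

### Previous results

Doi and Takeuchi proved necessary conditions, including Radford's S⁴-formula. Existence was known for particular families:

- k[x]/(xⁿ) [DT];
- group-like algebras [D, H];
- certain quiver algebras [WZ, WC];
- certain stable Green algebras [WLZ].

For quantum complete intersections, Jin and Zhang treated parameters ±1 and quantum exterior algebras in two variables [JZ1]. They then decided when there is a structure whose antipode permutes the generators up to scalars, called a *permutation antipode* [JZ2]. We know of no earlier general existence criterion.

A bi-Frobenius algebra is *of type S* if Σ S(x₁)x₂ = ε(x)1 = Σ x₁S(x₂). Larson and Radford [LR] proved that S² = id for semisimple cosemisimple Hopf algebras. Ferrer Santos and Haim extended this to type S under an additional hypothesis, and asked whether that hypothesis can be removed [FH, Observation 3].

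### New results

A *datum* on an algebra A is a triple (ε, φ, S) consisting of a character, a Frobenius form, and an anti-automorphism with εS = ε. It determines the Nakayama automorphism N, an element t and a unit a by

φ(xy) = φ(yN(x)), φ(tx) = ε(x), φ(Sx) = φ(ax).

Note that tx = ε(x)t. Put α = εN, ω = α(a) and η = S²N. Let m ≥ 1 be minimal with εNᵐ = ε.

The datum is *realizable* if it is the counit, form and antipode of a bi-Frobenius structure. It is *isotropic* if ε(t) = φ(1) = 0. Consider the following conditions, none of which involves a comultiplication.

**(R1)** ε(a) = 1, S(a) = a⁻¹ and N(a) = ωa.

**(R2)** ηᵐ = id.

**(R3)** a has finite order n, the elements 1, a, …, aⁿ⁻¹ are linearly independent, and φ(aⁱ) = 0 for 0 < i < n.

Given these, let d be the order of ω, which divides m and n. Put U = {x ∈ A : S(x) = ax = ηᵈ(x) = x}. Let I = ℤ/n ∪ {∞}, with ∞ ± 1 = −∞ = ∞.

**(R4)** One of the following holds.

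(a) dim U ≥ 4, or ω ≠ 1 and dim U ≥ 2.

(b) There is a vector space decomposition A = ⊕_{i,j∈I} A_{ij} such that:

- 1 ∈ A₀₀, and ε(A_{ij}) = 0 for i ≠ j;
- aA_{ij} = A_{i+1,j+1}, S(A_{ij}) = A_{−j,−i} and η(A_{ij}) = A_{ij};
- on A_{ij}, the map η equals ωⁱ if i ≠ ∞, and has no eigenvalue in ⟨ω⟩ if i = ∞;
- φ(A_{ij}A_{kl}) = 0 unless l = −j.

Condition (R4) is automatic when n = d, in particular when a = 1. In general it cannot be omitted (Example 7.1).

**Theorem A (existence).**

1. An isotropic datum is realizable if and only if it satisfies (R1)–(R4).
2. An algebra without simple direct factors admits a bi-Frobenius structure if and only if it carries a datum satisfying (R1)–(R4).
3. An algebra is a direct factor of a bi-Frobenius algebra if and only if it is Frobenius and has a Nakayama automorphism of finite order.

Write l_a for left multiplication by a.

**Theorem B (the possible coalgebras).** Let A and A′ carry isotropic data satisfying (R1)–(R3). The following are equivalent.

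1. The datum on A has a realization whose dual algebra, with its datum, is isomorphic to A′.
2. The triple (S\*, l_a\*, η\*) of operators on A\* is conjugate to the triple (S′, η′, l_{a′}) on A′.

These triples generate finite groups, so condition 2 is an equality of traces. For example, any two commutative local Frobenius algebras of the same dimension occur as A and A\* for some bi-Frobenius algebra.

**Theorem C.** Let A ≠ k have a character ε. Assume one of the following.

1. A is local, and k is any field of characteristic ≠ 2.
2. A is connected graded and generated in degree one, and k is any field.
3. A is indecomposable and symmetric, and k is algebraically closed of characteristic ≠ 2.

Then A has a bi-Frobenius structure with counit ε if and only if A is Frobenius and has an anti-automorphism σ such that εσ = ε, σ(t) = t, and σ² is a Nakayama automorphism.

For b_i ≥ 2 and q_{ii} = q_{ij}q_{ji} = 1, put

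A(q,b) = k⟨x₁,…,x_c⟩/(x_i^{b_i}, x_jx_i − q_{ij}x_ix_j), h_i = ∏_j q_{ij}^{b_j−1}.

**Theorem D.** Over any field, A(q,b) is bi-Frobenius if and only if it has a bi-Frobenius structure with permutation antipode. This holds if and only if all h_i = ±1 and there is a permutation π with π² = id such that:

- b_{π(i)} = b_i and q_{π(i)π(j)} = q_{ji} for all i, j;
- h_i is a square in k whenever π(i) = i;
- some fixed point i of π has b_i even, or #{i : h_i ≠ 1, b_i even} is divisible by 4.

**Theorem E.** There is a semisimple and cosemisimple bi-Frobenius algebra of type S whose antipode has order 4.

We view a bi-Frobenius algebra as two algebras sharing some linear data, in the spirit of Koppinen [K]. The construction for Theorem A extends the comultiplications of [DT, JZ1, JZ2].

## 2. The linear algebra of a datum

Fix a datum. Computing the Nakayama automorphism of φS = φ(a·) in two ways, and applying the definition of a twice, gives

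(1) S⁻¹N⁻¹S = N ad(a), φ(S²x) = φ(x S⁻¹(a)N(a)).

Let B = A\*, and define θ: A → B by θ(x) = φ(·x). Define a nondegenerate bilinear form on B by β(θx, g) = g(Sx). Since φ(S(x)y) = φ(aS⁻¹(y)x), we also have β(f, θy) = f(aS⁻¹y). In particular,

(2) β(φ,g) = g(1), β(f,φ) = f(a), β(f,ε) = f(t).

Define operators on B by

Tf = fS, λf = f(a·), Lf = fη, ν = T⁻²λ.

The two formulas for β, together with Tθy = θN(aS⁻¹y), give

(3) β(f,g) = β(g,νf), β(Tg,Tf) = β(Lf,g).

**Lemma 2.1.** Over any field, realizations of the datum correspond to associative products on B such that:

- (B1) ε is the unit;
- (B2) f ↦ f(1) is a character;
- (B3) (fg)(t) = β(f,g);
- (B4) T is an anti-automorphism.

*Proof.* Dualize the definition. For f = θx, condition (B3) says that S(x) = Σφ(t₁x)t₂. In any realization, applying ε to this formula shows that its element t is the one determined by the datum. ∎

Let A′ be an algebra with a datum. A *gluing* is a linear bijection Ψ: A′ → B such that

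Ψ(1) = ε, (Ψx)(1) = ε′(x), ΨS′ = TΨ, β(Ψx,Ψy) = φ′(xy).

By (2), the product transported along a gluing satisfies (B1)–(B4). Every realization arises in this way, by taking A′ = B with the datum (evaluation at 1, evaluation at t, T).

**For the rest of this section assume (R1)–(R3).** Then ad(a) commutes with S and N. By (1), S² commutes with N, and

ξ := S⁻¹η⁻¹S = N ad(a)S⁻².

Moreover φS² = φ ad(a) = φη = ωφ, and so φξ = φ. Put ρf = f(·a) and Rf = fξ. Direct substitution gives

(4) TλT⁻¹ = ρ⁻¹, TLT⁻¹ = R⁻¹, LR⁻¹ = T⁴ρλ⁻¹, λL = ωLλ.

The last relation also holds with ρ in place of λ, or R in place of L. Furthermore λρ = ρλ, LR = RL, and T² commutes with all these operators. Hence G = ⟨T,λ,L⟩ is finite. By (4), a vector fixed by T and λ, such as ε, is fixed by ρ and satisfies Lf = Rf.

From ρθx = θ(ax), Rθx = θ(ξ⁻¹x) and T²θx = ωθ(S⁻²x), we obtain

(5) β(ρf,ρg) = β(f,g), β(Rf,g) = β(f,Lg), β(T²f,T²g) = ωβ(f,g).

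Define adjoints by β(γf,g) = β(f,γ†g). By (3) and (5), G† = G and γ†† = νγν⁻¹. The left and right orthogonal complements of a G-stable subspace therefore coincide and are G-stable.

If n = d, the joint eigenspaces of η and ξ give (R4)(b). Give the eigenvalue ωⁱ the index i, and all other eigenvalues the index ∞. The conditions on ε and φ follow from εη = εξ and φξ = φ.

**Lemma 2.2.** Let H ⊇ G be a finite group of operators on B with H† = H. Let X and Y be H-stable totally isotropic subspaces of an H-stable nondegenerate subspace B′, with Y ∩ X^⊥ = 0. Then Y lies in an H-stable totally isotropic subspace of B′ that is in perfect duality with X.

*Proof.* First let Y = 0. Choose an H-stable complement X′ to X^⊥ in B′. Define c: X′ → X by β(cy,y′) = β(y,y′) for y′ ∈ X′. This map is equivariant, so (3) also gives β(y,cy′) = β(y,y′). The subspace {y − cy/2 : y ∈ X′} has the required properties.

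In general, write X = X₁ ⊕ X₂ equivariantly, with X₂ = X ∩ Y^⊥. Then X₁ and Y are in perfect duality. Apply the first case to X₂ inside B′ ∩ (X₁+Y)^⊥, and add Y. ∎

## 3. Necessity

Consider a realization, so that B is an algebra with Nakayama automorphism ν.

### Conditions (R1)–(R3)

These are essentially in [DT]. The following proof works over any field.

We have β(φg,h) = (gh)(1) = g(1)β(φ,h), so φg = g(1)φ. Conversely, if ψg = g(1)ψ for all g, then (B3) gives ψ = ψ(t)φ. Taking ψ = fφ gives fφ = f(a)φ.

The map λ = T²ν is an automorphism of B. Hence every aⁱ is group-like. Thus ε(a) = 1, a has finite order, and its distinct powers are independent. Evaluating φg = g(1)φ at aⁱ completes (R3).

Since α = θt,

β(αf,g) = (fg)(St) = β(Tg,Tf) = β(Lf,g).

So L is left multiplication by α, and η(a) = ωa.

The automorphism T² preserves evaluation at 1, so T²φ = cφ for a scalar c. Applying T² to fφ = f(a)φ gives S²a = a, and hence N(a) = ωa. By (1), ωS⁻¹(a)a = c. Applying ε gives c = ω, which proves (R1).

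Finally αᵐ = εηᵐ = εNᵐ = ε. So Lᵐ = id, which is (R2).

### Condition (R4), assuming ε(t) = 0

We may suppose n > d. Since t² = 0, every character of A vanishes on t.

Taft's theorem [T] says that, in characteristic zero, a finite group of automorphisms and anti-automorphisms preserves some Wedderburn complement of the radical. Apply it to ⟨T,λ⟩ acting on B. Let f_i be the central primitive idempotent of the complement belonging to the character f ↦ f(aⁱ). Then Tf_i = f_{−i} and λf_i = f_{i−1}.

By (4), R is right multiplication by α, and ad(α) = LR⁻¹ fixes f_i. The element αf_i has finite order in the local algebra f_iBf_i and has residue ωⁱ. Therefore αf_i = f_iα = ωⁱf_i.

Let e ∈ k[α] be the spectral idempotent for the eigenvalues in ⟨ω⟩. Put f = Σf_i and f′ = e − f.

*Suppose f′ = 0.* Put f_∞ = ε − e, and let (A_{ij}) be dual to the decomposition B_{ij} = f_iBf_j. The first three conditions of (b) are immediate. The last is equivalent to

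β(B_{ij},B_{kl}) = 0 for j ≠ k,

because both say that θ(⊕_i A_{i,−j}) = ⊕_i B_{ij} for every j. It therefore follows from (B3).

*Suppose f′ ≠ 0.* Then f and f′ are independent elements of

U_B = {g ∈ B : Tg = λg = Lᵈg = g},

and dim U_B = dim U. This proves (a) when ω ≠ 1.

If ω = 1, then U_B is the fixed space of G, so it is nondegenerate. Since n > 1,

f_i(t) = β(f_i,νf_i) = (f_if_{i−1})(t) = 0.

Also e(t) = 0, because e is a combination of characters. Thus f and f′ span a totally isotropic plane in U_B, and dim U ≥ 4. ∎

## 4. Sufficiency

Assume that the datum is isotropic and satisfies (R1)–(R4).

The characters Lʲε, for 0 ≤ j < m, are independent and vanish on t. So for each m-th root of unity y, the component ε_y of ε in the y-eigenspace of L is nonzero, and ε_y(t) = 0.

Put s_i = θ(a⁻ⁱ), and let Z be the span of the s_i. Then s₀ = φ, and

(6) β(s_i,g) = g(aⁱ), β(g,s_i) = g(aⁱ⁺¹),

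(7) λs_i = ωs_{i−1}, Ts_i = ωⁱ⁺¹s_{−i−1}, Ls_i = ωⁱ⁺¹s_i.

Thus Z is G-stable. It is totally isotropic because φ vanishes on k[a].

### Step 1: a decomposition of B

We construct a decomposition B = ⊕_{i,j∈I} B_{ij} with the following properties.

- (G1) λB_{ij} = B_{i−1,j−1}, TB_{ij} = B_{−j,−i} and LB_{ij} = B_{ij}. Moreover L = ωⁱ on B_{ij} for i ≠ ∞.
- (G2) β(B_{ij},B_{kl}) = 0 for j ≠ k.
- (G3) ε ∈ ⊕B_{ii}, and evaluation at 1 vanishes on B_{ij} unless i = j = 0.
- (G4) ε has a nonzero component in every nonzero eigenspace of L on ⊕_j B_{∞j}.

If (b) holds, take the dual decomposition. Property (G4) holds because ε_y ≠ 0.

Otherwise (a) holds and n > d. Let e = Σ_{y∈⟨ω⟩} ε_y, which lies in U_B and satisfies e(1) = 1. We claim that there is f ∈ U_B such that f ≠ e, f(1) = 1, f(t) = 0, and Y = span{Lʲf} is totally isotropic.

If ω ≠ 1, take f = e + w with 0 ≠ w ∈ U_B and w(1) = 0. By (5), the fixed space of T² is totally isotropic. It contains Y and ε, which proves the claim in this case.

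If ω = 1, then β is symmetric and nondegenerate on U_B. For g ∈ U_B we have β(g,e) = g(t) and β(Σs_i,g) = n·g(1). So e and Σs_i are isotropic vectors spanning a hyperbolic plane. Its orthogonal complement in U_B has dimension at least two, and hence contains an isotropic vector w ≠ 0. Take f = e + w.

The space Y is G-stable. Also Y ∩ Z^⊥ = 0, since the matrix (Lʲf)(aⁱ) = ω^{ij}, with 0 ≤ i,j < d, is invertible. Lemma 2.2 gives a G-stable totally isotropic F ⊇ Y dual to Z.

Let f_i be the basis of F with f_i(aʲ) = δ_{ij}. Then

λf_i = ρf_i = f_{i−1}, Tf_i = f_{−i}, Lf_i = ωⁱf_i, Σf_i = f.

Since ta = t, we get f_i(t) = f(t)/n = 0. Hence ε − f ∈ (F+Z)^⊥. Set

B_{ii} = kf_i, B_{i+1,i} = ks_i (i ∈ ℤ/n), B_{∞∞} = (F+Z)^⊥,

and let the other components be zero. Properties (G1)–(G3) follow from these formulas, (6) and (7).

For (G4), the component of ε − f at y ∉ ⟨ω⟩ is ε_y. Its remaining components sum to the nonzero λ-fixed vector e − f. They are permuted cyclically by λ, so all are nonzero.

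### Step 2: a bimodule structure

For x = (i,y) ∈ I × k^×, define two projections:

- P_x projects onto the y-eigenspace of L in ⊕_j B_{ij};
- Q_x projects onto the y-eigenspace of R in ⊕_j B_{ji}.

These projections commute, and G permutes them by conjugation. In particular, T exchanges P_{(i,y)} and Q_{(−i,1/y)}. By (G2) and (5), Q_x† = P_x. So the group H generated by G and all 1 − 2P_x and 1 − 2Q_x is finite, and H† = H.

By (G3) and Lε = Rε, we may put e_x = P_xε = Q_xε. If P_x ≠ 0, then e_x ≠ 0. For i = ∞ this is (G4), and for finite i it follows from ε(aⁱ) = 1. Applying T shows that Q_x ≠ 0 also implies e_x ≠ 0.

Let C be the span of the e_x. Make it a commutative algebra by declaring the nonzero e_x to be orthogonal idempotents. Its unit is ε. The formulas e_x·g = P_xg and g·e_x = Q_xg make B a C-bimodule containing the regular bimodule C. Moreover,

β(gc,h) = β(g,ch) for c ∈ C.

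The H-stable space C is totally isotropic. Indeed, β(e_x,e_{x′}) = δ_{xx′}e_x(t), and Σ_i e_{(i,y)}(t) = ε_y(t) = 0. If n = 1, we used (b), and this sum has at most one nonzero term. If n > 1 and i is finite, then ν sends e_x to a different idempotent, so e_x(t) = β(e_x,νe_x) = 0. The term with i = ∞ must then vanish too.

By (6) and (G1)–(G3), we have s_i ∈ B_{i+1,i} and Z ∩ C^⊥ = 0. In particular Z is H-stable. Lemma 2.2 gives an H-stable totally isotropic D ⊇ Z dual to C. Put J = D^⊥. Then B = C ⊕ J as bimodules, and D ⊆ J.

### Step 3: the product

Products with a factor in C are given by the bimodule structure. For f,g ∈ J, define fg ∈ D by

β(fg,c) = β(f,gc) for all c ∈ C.

Then DJ = JD = 0, so triple products in J vanish.

The definition gives (fc)g = f(cg) and (fg)c = f(gc). Since ν fixes ε and permutes the P_x, we have ν(cf) = ν(c)ν(f). By (3), it follows that β(cf,h) = β(f,hν(c)). Therefore

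β((cf)g,c′) = β(f,gc′ν(c)) = β(c(fg),c′).

So the product is associative, with unit ε.

Condition (B3) follows from the definition and from β(g,ε) = β(ε,g) = g(t). Since φ ∈ D, evaluation at 1 vanishes on the ideal J. It is a character on C, so (B2) holds.

The map T reverses products with a factor in C. Also α = Lε lies in C and acts on the left as L. For f,g ∈ J and c ∈ C, equation (3) gives

β(Tc,T(fg)) = β(αfg,c) = β(αf,gc) = β(T(gc),Tf) = β(Tc,Tg·Tf).

Both T(fg) and Tg·Tf lie in D, so they are equal. This proves (B4), and with it **Theorem A(1)**. ∎

### Proof of Theorem A(2)

Every datum on A has ε(t) = 0, since otherwise kt is a direct factor. Section 3 therefore gives necessity.

Conversely, assume (R1)–(R4). If n > 1, then φ(1) = φ(a) = 0, and part (1) applies.

If n = 1, use Taft's theorem to choose a Wedderburn complement stable under the finite group ⟨S,N⟩. Let p be the projection onto it along rad A. Replace φ by φ − φp.

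As A is self-injective without simple factors, soc A ⊆ rad A. The new functional therefore agrees with φ on the socle, and so is Frobenius. It is S-invariant, has Nakayama automorphism N, and vanishes at 1. Now apply part (1). ∎

### Proof of Theorem A(3)

In a bi-Frobenius algebra, N has finite order because G is finite. Since N fixes central idempotents, the condition is necessary.

Conversely, let (Λ,ψ) be Frobenius with Nakayama automorphism of order r. Let Γ be the radical-square-zero algebra of the oriented r-cycle, with vertices e_i and arrows x_i = e_ix_ie_{i+1}. Give Γ the datum

ε(e_i) = δ_{i0}, φ(e_i) = 0, φ(x_i) = 1, S(e_i) = e_{−i}, S(x_i) = x_{−i−1}.

Its Nakayama automorphism is rotation by one step.

Extend this datum to Γ × Λ × Λ^op, using ψ on the last two factors and letting S exchange them. If φ(1) ≠ 0, add a factor k whose form makes the total φ(1) zero. The resulting datum is isotropic, with a = 1, m = r and η = N. Part (1) applies. ∎

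## 5. Proof of Theorem B

In a realization, the dual datum has S′ = T, η′ = T²ν = λ and a′ = α, by Section 3. This proves necessity.

Conversely, identify A′ with B by a conjugating map, and put β′(f,g) = φ′(fg). Comparing orders and commutators gives n = m′, m = n′ and ω = ω′. The operators ν, ρ and R become N′, ξ′ and right multiplication by a′. Thus β′ satisfies (3) and (5), and induces the same adjoints on G as β.

We use the following form of Witt's theorem: *an equivariant isometry between G-stable subspaces of (B,β′) and (B,β) extends to an equivariant isometry of the whole spaces.*

To prove it, first consider two nondegenerate forms satisfying (3) and (5) on the same G-module. They are related by β′(f,g) = β(f,hg), where h is invertible, self-adjoint and commutes with G. A square root of h that is a polynomial in h is then an equivariant isometry.

Now split each given subspace equivariantly into its radical and a nondegenerate part, compatibly with the given isometry. Lemma 2.2 provides a totally isotropic dual of the radical, orthogonal to the nondegenerate part. Extend the isometry to these duals by the contragredient map. The remaining orthogonal complements are isomorphic G-modules, and hence are isometric. This proves the assertion.

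Apply it to M = span{Lʲε} + Z. This sum is direct. Indeed, a vector in the intersection is fixed by Lᵈ and vanishes on k[a]. It therefore lies in span{Lʲe : 0 ≤ j < d}, with e as in Step 1. It is zero because the matrix (Lʲe)(aⁱ) = ω^{ij} is invertible.

By (3)–(5), the G-action and the form on M are determined by the following facts:

- ε is fixed by T and λ, and the Lʲε (0 ≤ j < m) are a basis of a totally isotropic space;
- evaluation at 1 is invariant under T and L, and takes the value 1 on ε;
- the vectors s_i representing g ↦ (λⁱg)(1), for 0 ≤ i < n, are a basis of a totally isotropic space.

The same facts hold for β′, with 1_{A′} in place of ε and ε′ in place of evaluation at 1. This follows from (R1)–(R3) and isotropy for A′.

We obtain an equivariant isometry Ψ: (B,β′) → (B,β) with Ψ(1_{A′}) = ε and Ψ(t′) = φ. By (2), it is a gluing. ∎

## 6. Proof of Theorem C

**Lemma 6.1.** Over any field, a datum with a = 1, η = id and φ(1) = 0 is realizable.

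*Proof.* Write B = kε ⊕ J, where J = {f : f(1) = 0}. Let ε be the unit, and put fg = β(f,g)φ for f,g ∈ J. We have φ ∈ J, and φJ = Jφ = 0 by (2). So the product is associative. Conditions (B1)–(B4) follow from (2), (3), L = id and Tφ = φ. ∎

**Necessity.** In each of the three cases m = 1, so (R2) gives N = S⁻². Since α = ε, we have xt = tx = ε(x)t, and hence S(t) ∈ kt. Then φ(St) = ε(a) = 1 gives S(t) = t. Take σ = S⁻¹.

**Sufficiency in case 2.** Let φ₀ be a Frobenius form supported in the top degree, and N₀ its Nakayama automorphism. Any two Nakayama automorphisms differ by an inner automorphism. Inner automorphisms act trivially on the associated graded algebra of the radical filtration, which is A itself.

Replacing σ by its associated graded map, we therefore get σ² = N₀ and φ₀σ = φ₀. Lemma 6.1 applies with S = σ⁻¹.

**Sufficiency in cases 1 and 3.** Put S = σ⁻¹ and choose φ with N = S⁻². Then φS² = φ, so (1) gives S(a) = a⁻¹. Also S(t) = t gives ε(a) = 1.

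It suffices to find a unit u with u⁴ = a⁻¹ and S(u) = u⁻¹. Given such a unit, put S′ = ad(u)S and φ′ = φ(u⁻²·). The Nakayama automorphism of φ′ is N ad(u⁻²) = S′⁻². Since N(u) = u,

φ′(S′x) = φ(S(uxu)) = φ(au²x) = φ′(x).

Subtracting φ′(1)ε from φ′ preserves these properties and does not change φ′ on the socle. Lemma 6.1 then applies.

In case 1, a is unipotent, and we take for u the unique unipotent fourth root of a⁻¹ in k[a].

In case 3, the centre of A is local. Choose a symmetrizing form τ. Then τS = τ(z·) with z central and ε(z) = 1. Since S² is inner, we may replace τ by (τ+τS)/2 and assume τS = τ.

Write S² = ad(g) with ε(g) = 1. The element c = S(g)g is central, unipotent and fixed by S. Replacing g by gc^{−1/2} gives S(g) = g⁻¹. For φ = τ(g⁻¹·), we have N = S⁻² and a = g².

On the factor of k[g] where g has eigenvalue y, put u = c_y(g/y)^{−1/2}, using the unipotent square root. Choose the scalars so that c_y⁴ = y⁻², c_{1/y} = 1/c_y and c_{±1} = 1. This u has the required properties. ∎

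## 7. Proof of Theorem D

The numerical criterion for a permutation antipode is [JZ2, Corollary 6.8 and Theorems 7.3, 7.4]. It remains to show that if A = A(q,b) is bi-Frobenius, then it admits a permutation antipode.

By Section 6, there is a graded anti-automorphism σ with σ(t) = t and σ² = N₀. Here N₀(x_i) = h_i⁻¹x_i, and (1) gives N₀² = id. By Lemma 6.1, it suffices to find such a σ that is monomial on V = span{x_i}.

Let Γ ⊆ GL(V ⊗ k̄) be the group of graded automorphisms over the algebraic closure. It contains the diagonal torus. A closed connected subgroup of GL_c containing that torus is generated by the torus and the root subgroups it contains [B, Proposition 13.20].

Hence Γ° is the unit group of the span of the matrix units E_{ij} with i ≼ j, for some preorder ≼. Decompose V = ⊕V_κ according to the equivalence classes κ of this preorder. Then Γ° contains ∏GL(V_κ).

Graded automorphisms rescale φ₀, so they commute with N₀. Thus N₀ is scalar on each V_κ.

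The map σ normalizes Γ°. By conjugacy of maximal tori, σ = γP with γ ∈ Γ° and P a permutation matrix. Since P normalizes Γ°, it permutes the classes. After changing γ, we may assume that P is increasing on each class.

Now σ² ∈ Γ° implies P² ∈ Γ°. So P² preserves each class, and therefore P² = 1.

The matrix γ = σP has entries in k. Let γ₀ ∈ ∏GL(V_κ) be its block diagonal part. Taking block diagonal parts is a homomorphism on Γ° that commutes with conjugation by P. Thus σ₀ = γ₀P is a graded anti-automorphism with σ₀² = N₀. Since γ₀⁻¹γ is unipotent, we also have σ₀(t) = t.

If σ₀ exchanges V_κ and V_{κ′}, choose a basis of the first and use its image as a basis of the second. If σ₀ preserves V_κ, its square is scalar there. Then V_κ is a direct sum of cyclic subspaces of dimension at most two, and σ₀ is monomial in a suitable basis.

These changes of basis are defined over k and lie in Γ. Conjugating σ₀ by them gives the required monomial anti-automorphism. ∎

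**Example 7.1.** Let q be a primitive sixth root of unity, and let Q = k⟨x,y⟩/(x⁴, y⁴, yx − qxy). By Theorem D, Q is not bi-Frobenius. We claim that, for r ≥ 2,

*k[z]/(zʳ) × Q is bi-Frobenius if and only if r ≥ 4.*

Let φ be the sum of the top coefficients, and let ε be the character of the first factor. Put S(z) = z, S(x) = y and S(y) = −x. This datum is isotropic and satisfies (R1)–(R3), with η = id, a = (1,−1) and dim U = r. So it is realizable for r ≥ 4.

Conversely, any bi-Frobenius structure has η = id, and its antipode preserves both factors. On soc Q the antipode acts by ±1, and Theorem C excludes +1. Thus ε belongs to the first factor. Since a has finite order, a = (1,−1).

It follows that dim U ≤ r. Condition (b) would force tr(l_a) = r − 16 to vanish. So (R4) fails for r = 2 and r = 3.

## 8. Proof of Theorem E

The notation of this section is independent of Sections 3–7, and i = √−1. We first construct invertible tensors over a 6 × 6 matrix algebra. We then assemble them by substituting into an orthogonal design, as in Williamson's construction of Hadamard matrices.

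### Building blocks

Let Y = k² with a symplectic form. Give V₊ = Y ⊗ Y the product form, which is symmetric. Put V₋ = Y, and let V = V₊ ⊕ V₋ be the orthogonal sum.

Let 𝓔 = End(V), with projections e₊ and e₋, and put g = e₊ − e₋. Define S on 𝓔 by ⟨xv,v′⟩ = ⟨v,S(x)v′⟩, and put str(x) = tr(gx). Since ⟨v,v′⟩ = ⟨v′,gv⟩, we have

S² = ad(g), str(1) = 2, str(S(x)y) = str(xS(y)).

For a linear map M: 𝓔 → 𝓔, define [M] ∈ 𝓔 ⊗ 𝓔 by

(id ⊗ str)([M](1 ⊗ x)) = M(x).

Then (S ⊗ id)[M] = [SM] and (id ⊗ S)[M] = [MS]. Call a tensor W *admissible* if

(S ⊗ id)W = (id ⊗ S)W = W⁻¹.

**The first block** is the crossing of the Kauffman bracket. Put P = [id] and E = [S]. Then P = (1 ⊗ g)∘flip and [S²] = P⁻¹.

Let Ω be the Gram matrix in a basis (b_j) adapted to V₊ ⊕ V₋. Then

E(v ⊗ v′) = ⟨v′,v⟩ Σ_j Ω⁻¹b_j ⊗ gb_j.

Using Ωᵀ = Ωg, we get PE = EP⁻¹ = E and E² = 2E. Hence

i(P − E)·i(E − P⁻¹) = 1.

So [M₀] is admissible, where M₀ = i(id − S).

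**Nine further blocks.** Let σ₁, σ₂, σ₃ be the Pauli matrices on Y. Put u_j = σ_j ⊗ 1 and v_j = 1 ⊗ σ_j in End(V₊), and w_j = σ_j in End(V₋). The map S negates each of these.

Choose scalars with μ² = −1/2 and κ² = −3/2. For 1 ≤ j,l ≤ 3, define M_{jl} by

[M_{jl}] = (μ e₊⊗e₊ + κ u_j⊗u_j)(−μ e₊⊗e₊ + κ v_l⊗v_l) + e₊⊗e₋ + e₋⊗e₊ + (2 e₋⊗e₋ + √3 w_j⊗w_j).

Applying S to either tensor factor changes the signs of κ and √3. Since μ² − κ² = 1 = 2² − 3, these tensors are admissible.

Put h = e₊ + 2e₋. The twenty elements 1, h, u_j, v_l, w_j, u_jv_l form a basis of End(V₊) ⊕ End(V₋), orthogonal for the form str(xy).

The map M_{jl} vanishes on the off-diagonal blocks of 𝓔 and is diagonal in this basis. Its nonzero eigenvalues are:

| Eigenvector | h | u_j | v_l | w_j | u_jv_l |
|---|---|---|---|---|---|
| Eigenvalue | −2 | −4μκ | 4μκ | −2√3 | −6 |
| Its square | 4 | 12 | 12 | 12 | 36 |

Thus the ten maps M₀ and M_{jl} commute, are self-adjoint for str(xy), and kill 1. In particular they preserve 𝓔₀ = ker(str). On 𝓔₀ we have

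(8) 18M₀² + Σ_{j,l} M_{jl}² = 36S.

To check this, use M₀² = −(id − S)².

- On h and u_jv_l we have S = 1, and the left side is 36.
- On u_j, v_l and w_j we have S = −1, and the left side is −72 + 36.
- On the off-diagonal blocks we have S² = −1, so M₀² = 2S.

### An orthogonal design

The next lemma is a special case of known results on orthogonal designs; see [GK]. We include a proof.

**Lemma 8.1.** Let x₁,…,x_c be commuting variables. There are a power of two ℓ ≥ 16 and a square matrix X of order cℓ, with every entry in {±x₁,…,±x_c}, such that XᵀX = ℓ(Σx_j²)I.

*Proof.* Let z be the cyclic shift matrix of order 2c, and ι the 2 × 2 matrix of rotation by a right angle. For 1 ≤ j ≤ c, put

Y_j⁺ = (zʲ + z^{1−j}) ⊗ I₂, Y_j⁻ = (zʲ − z^{1−j}) ⊗ ι.

These matrices commute, and each satisfies Yᵀ = (z⁻¹ ⊗ I₂)Y.

For v = (v₀,…,v_c) in the group {±1}^{c+1}, put C_v = Σ_j v_jx_jY_j^{v₀}, where the superscript denotes the sign of v₀. Then

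C_vC_wᵀ = C_wC_vᵀ, Σ_v C_vC_vᵀ = 2^{c+2}(Σx_j²)I.

Let P_v be the permutation matrices of the regular representation of this group. Choose pairwise anticommuting symmetric signed permutation matrices γ_v, whose order b is a power of two. Tensor products of the real Pauli matrices provide these. With Hadamard matrices H_b and H₂, set

X = Σ_v P_v ⊗ γ_vH_b ⊗ C_v(I ⊗ H₂).

Every entry is some ±x_j, and the order of X is cℓ with ℓ = 2^{c+3}b. The cross terms in XXᵀ cancel in pairs, leaving ℓ(Σx_j²)I. As X is square, XᵀX is the same. ∎

### Assembly

Take c = 27. Substitute M₀ for eighteen of the variables and the M_{jl} for the other nine.

Choose a Hadamard matrix H of order 9ℓ = 12·12·(ℓ/16), whose first row and column consist of ones. Let

I₁ = 𝔽₂² × {1,…,9ℓ}, I₂ = (𝔽₂² ∖ {0}) × {1,…,9ℓ}.

Index the rows and columns of X by I₂. Define

A = k^{I₁} × 𝓔^{I₂} ≅ k^{36ℓ} × M₆(k)^{27ℓ}.

Let S act on A factorwise. Let ε be the coordinate (0,1) ∈ I₁. Let φ be the sum of the identity on each factor k and 2·str on each factor 𝓔. This is a datum.

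Define W ∈ A ⊗ A by its components W_{pq}, for p = (v,x) and q = (w,y):

- W_{pq} = H_{xy} if both indices lie in I₁;
- W_{pq} = (−1)^{v·w}H_{xy}·(1 ⊗ 1) if exactly one lies in I₁;
- W_{pq} = [X_{pq}] if both lie in I₂.

Every component is admissible, so W is admissible. Also (ε ⊗ id)W = (id ⊗ ε)W = 1.

Define linear maps on A by

F(x) = (id ⊗ φ)(W(1 ⊗ x)), F′(x) = (φ ⊗ id)((x ⊗ 1)W).

We claim that

(9) F′F = 144ℓ·S.

The algebra A is the direct sum of 𝓔₀^{I₂} and its centre. On 𝓔₀^{I₂} we have F = 2X and, by self-adjointness, F′ = 2Xᵀ. Lemma 8.1 and (8) give (9) there.

On the centre, use the basis consisting of 1_p for p ∈ I₁ and 1_q/2 for q ∈ I₂. Let J be the 4 × 4 matrix of ones, and C the 4 × 3 matrix ((−1)^{v·w}). Since the maps X_{pq} kill 1, the matrix of F is Z ⊗ H, where

$$Z=\begin{pmatrix}J&2C\\2C^{T}&0\end{pmatrix}.$$

The matrix of F′ is its transpose. From JC = 0, CᵀC = 4I and CCᵀ = 4I − J, we get Z² = 16I. Since S is the identity on the centre, this proves (9).

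Now define Φ: A\* → A by Φ(f) = (id ⊗ f)W. Since Φθ = F, equation (9) shows that Φ is bijective. The properties of W give

Φ(ε) = 1, ε(Φf) = f(1), ΦT = SΦ.

Moreover, by (9),

β(θx,f) = f(Sx) = (144ℓ)⁻¹ f(F′Fx) = (144ℓ)⁻¹ φ(Φ(θx)Φ(f)).

So Φ⁻¹ is a gluing from A with the datum (ε, φ/(144ℓ), S). It makes A a bi-Frobenius algebra with antipode S and with A\* ≅ A as algebras. In particular, A is semisimple and cosemisimple.

The convolution algebra End(A) = A\* ⊗ A is isomorphic to A ⊗ A through Φ ⊗ id. This isomorphism sends the identity map to W, and sends S to (id ⊗ S)W = W⁻¹. Hence A is of type S.

Finally, S² = ad(g) ≠ id on each factor 𝓔, while S⁴ = id. ∎
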